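\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On conductivity functions]{On conductivity functions of multiphase porous composites and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 74Q20, 94C05; Secondary 35B27, 47A56}

\keywords{Effective conductivity, Bessmertny\u{\i} class, Herglotz function,
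resistor network, transformerless synthesis, homogenization}


\begin{abstract}
We determine the possible ways in which the effective conductivity of a
three-dimensional porous composite depends on the conductivities of its $n$
isotropic phases. For every $n$, the closed cone generated by these functions is
the whole Bessmertny\u{\i} class. The same holds for two-terminal networks built from
$n$ kinds of resistors. Thus the Bott--Duffin theorem on synthesis without
transformers has an approximate version in any number of variables. We show that
the exact version fails in three variables, by exhibiting a family of rational
functions $f_\theta$, $0<\theta<1$, which come from networks if and only if $\theta$ is rational.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to solve the realizability problem for conductivity
functions of multiphase composites in which empty space is allowed, and the
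corresponding problem for electrical networks. The analytic properties of such
functions have long been used to bound effective moduli, see \cite{Bergman},
\cite{Milton81}, \cite{GP83}, \cite{GP85} and \cite{Milton87}. The converse
question, which analytic functions come from an actual geometry, is much less
understood. We refer to \cite{MiltonBook} and \cite{Milton21} for discussions of it.

We begin by describing the setting. An \emph{$n$-phase composite} is a family of
disjoint measurable subsets $\Omega_1,\dots,\Omega_n$ of $\T^3=\R^3/\Z^3$. The set
$\Omega_k$ is filled with an isotropic conductor of conductivity $z_k>0$. The rest
of $\T^3$, called the \emph{void}, does not conduct. The effective conductivity is
the symmetric $3\times3$ matrix $\sigma(z)$, $z=(z_1,\dots,z_n)$, given by
\begin{equation}\label{sigma}
a\cdot\sigma(z)a=\inf_u\,\sum_{k=1}^n z_k\int_{\Omega_k}|a+\nabla u|^2\,dy,
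\qquad a\in\R^3,
\end{equation}
where $u$ runs over the real Lipschitz functions on $\T^3$. We call $\sigma$ the
\emph{conductivity function} of the composite. Interchanging two infima, one sees
that $\sigma(z)$ is also obtained by filling the void with an additional phase and
letting its conductivity tend to zero.

The discrete counterpart of a composite is an \emph{$n$-phase network}. This is a
finite graph with two distinct terminals $s$ and $t$, in which every edge $e$ has a
type $k(e)\in\{1,\dots,n\}$ and a weight $c_e>0$. The conductance of $e$ is
$c_ez_{k(e)}$, and the \emph{conductance function} of the network is
\begin{equation}\label{network}
C(z)=\min\Big\{\sum_e c_ez_{k(e)}\,du(e)^2:\ u(s)=0,\ u(t)=1\Big\},
\end{equation}
where $du(e)$ is the increment of the vertex function $u$ along $e$.

The functions $a\cdot\sigma(z)a$ and $C(z)$ extend holomorphically to the product
$\C_+^n$ of right half-planes. They are homogeneous of degree one, have
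non-negative real part, and are real at positive $z$. For two phases these
properties are known to be sufficient, see \cite{Bergman}, \cite{Milton81} and
\cite{MiltonBook}.

\begin{thm}\label{twophase}
A function $f$ on $\C_+^2$ with $f(1,1)=1$ has the above properties if and only if
\[
f(z_1,z_2)=\int_{[0,1]}\Big(\frac{\tau}{z_1}+\frac{1-\tau}{z_2}\Big)^{-1}\mu(d\tau)
\]
for a probability measure $\mu$. Every such $f$ is a limit of conductance
functions of networks, and of diagonal entries of conductivity functions of
composites.
\end{thm}

Here the formula itself supplies the geometry: the integrand describes a connection
in series, and the integral a connection in parallel. For more phases no such
formula is available. Its place is taken by a realization in terms of quadratic forms,
introduced in network theory by Bessmertny\u{\i} \cite{Bess} and developed for
composites, in the language of subspace collections, by Milton \cite{Milton87}.
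Let $\cR_n^p$ be the set of functions $F$, with values in the symmetric $p\times p$
matrices, such that for positive $z$
\begin{equation}\label{bess}
a\cdot F(z)a=\min_{u\in\R^m}\,\sum_{k=1}^n z_k\,(a,u)\cdot A_k(a,u),\qquad a\in\R^p,
\end{equation}
where $m\ge1$ and $A_1,\dots,A_n$ are real positive semidefinite matrices of order
$p+m$. These functions are rational and holomorphic in $\C_+^n$. We denote by
$\cB_n^p$ the closure of $\cR_n^p$ under locally uniform convergence in $\C_+^n$,
and call it the \emph{Bessmertny\u{\i} class}. See \cite{KV} for an
operator-theoretic study of functions of this kind.

Conductivity and conductance functions belong to this class. However, the forms in
\eqref{sigma} and \eqref{network} are very special. For instance, their minimizers
obey the maximum principle. The usual circuit for a general pencil
$\sum_kz_kA_k$ contains ideal transformers, which have no analogue in a mixture of
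isotropic conductors. So the problem is whether transformers can be dispensed with.

The classical theorem of Bott and Duffin \cite{BD} removes transformers from scalar
functions along the curve $z=(\lambda,1/\lambda,1)$. For one fixed choice of
material parameters, Camar-Eddine and Seppecher \cite{CS} described the limits of
three-dimensional diffusion energies, and Milton and Seppecher \cite{MS} described
the responses of networks. Those results do not provide a single geometry which has
a prescribed response for all $z\in\C_+^n$, and we know of no earlier description
of the functions \eqref{sigma} or \eqref{network}, or of their limits, for
$n\ge3$. Our main result gives such a description.

\begin{thm}\label{main}
Let $n\ge1$, and let $F$ be a $3\times3$ matrix function on $\C_+^n$. Then the
conditions below are equivalent.
\begin{itemize}
\item[(i)] $F\in\cB_n^3$.
\item[(ii)] There are $n$-phase composites with conductivity functions $\sigma_j$,
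and numbers $c_j>0$, such that $c_j\sigma_j\to F$ locally uniformly in $\C_+^n$.
\end{itemize}
\end{thm}

The factors $c_j$ cannot be omitted, since $\sigma(1,\dots,1)\le I$ for every
composite. For networks they can be absorbed in the weights.

\begin{thm}\label{main1}
For every $n\ge1$, the conductance functions of $n$-phase networks are dense in
$\cB_n^1$.
\end{thm}

Thus any closed constraint on these functions which is invariant under
multiplication by positive constants already follows from \eqref{bess}. In
Corollary \ref{pick} we deduce a necessary and sufficient condition for finitely
many measurements to be approximately reproduced by one composite or one network.

One may ask whether the passage to the closure in Theorem \ref{main1} is needed
for functions in $\cR_n^1$. It is not needed in the Bott--Duffin theorem. In three
variables, however, there is an arithmetic obstruction.

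\begin{thm}\label{main2}
For $0<\theta<1$ let
\begin{equation}\label{ftheta}
f_\theta(z)=\frac{z_1z_2+z_1z_3+z_2z_3}{(1-\theta)^2z_1+\theta^2z_2+z_3}.
\end{equation}
Then $f_\theta\in\cR_3^1$, and $f_\theta$ is the conductance function of a
$3$-phase network if and only if $\theta\in\Q$. This remains true if edges with
conductances $c/z_k$ and $c$, where $c>0$, are admitted as well.
\end{thm}

Hence, for irrational $\theta$, the reactance function $f_\theta$ cannot be
synthesized from resistors, inductors and capacitors in the three variables
without transformers.

A few words about the proofs are in order. We regard the auxiliary variable $u$ in
\eqref{bess} as the gradient of a potential in $m$ additional space dimensions.
A linear potential with gradient $E$ produces the voltage $v\cdot E$ on a lattice
edge $v$, so all integer linear forms in $E$ become available without transformers.
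Insulating the sides of a thick slab carries out the minimization over $u$. The
resulting graph is then drawn in $\R^3$ and replaced by thin wires. Writing a
positive form as a sum of squares of integer forms is an old device in the theory of
difference schemes \cite{MW}, and the use of thin wires is also standard, compare
\cite{CS}. The obstruction in Theorem \ref{main2} combines a rigidity property of
the voltages with the additive functions familiar from proofs of Dehn's theorem on
squared rectangles \cite{Dehn}. The relation of that theorem to networks is
explained in \cite{BSST}.

We do not describe the conductivity functions of composites without void, nor those
of planar composites. In Section \ref{novoid} we check that Theorem \ref{main} is
false if the void is forbidden.

\section{Notation}

We write $\R_+=(0,\infty)$, $\C_+=\{\lambda\in\C:\re\lambda>0\}$ and
$\one=(1,\dots,1)$. The standard basis vectors are $\mathbf e_1,\mathbf e_2,\dots$.
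The product $x\cdot y=\sum_ix_iy_i$ is bilinear, also for complex vectors, and
$|x|_1=\sum_i|x_i|$. Inequalities between real symmetric matrices are understood
in the sense of quadratic forms. The cardinality or the measure of a set $S$ is
denoted by $|S|$.

Graphs may have loops and multiple edges. Every edge $e$ is given an orientation,
from $e_-$ to $e_+$, and $du(e)=u(e_+)-u(e_-)$.

\section{Function theory}

\subsection{Convergence in the Bessmertny\u{\i} class}

The following standard lemma allows us to work with positive $z$ only. We put
$A(z)=\sum_kz_kA_k$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] A function $F$ given by \eqref{bess} extends to a rational function
holomorphic in $\C_+^n$. For $z\in\C_+^n$ and $a\in\R^p$ there is a vector
$E=(a,u)\in\C^{p+m}$ such that
\begin{equation}\label{field}
A(z)E=(F(z)a,0).
\end{equation}
Moreover, $\re(a\cdot F(z)a)\ge0$.
\item[(ii)] If a sequence in $\cB_n^p$ converges pointwise on $\R_+^n$, then it
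converges locally uniformly in $\C_+^n$ to an element of $\cB_n^p$.
\item[(iii)] Conductance functions belong to $\cR_n^1$, and conductivity functions
belong to $\cB_n^3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $A(z)$ in block form with respect to $\R^p\oplus\R^m$. If
$A_{22}(\one)u=0$, then $A_k(0,u)=0$ for all $k$, by positivity. Passing to the
orthogonal complement of such vectors, we may assume that $A_{22}(\one)$ is
positive definite. Then $A_{22}(z)$ has positive definite real part for
$z\in\C_+^n$, and we take
\[
F(z)=A_{11}(z)-A_{12}(z)A_{22}(z)^{-1}A_{21}(z),\qquad u=-A_{22}(z)^{-1}A_{21}(z)a.
\]
This gives \eqref{field}, which in turn yields
$a\cdot F(z)a=\sum_kz_k\,\overline E\cdot A_kE$.

(ii) Let $(F_j)$ be the sequence, and fix $a\in\R^p$. By (i), the functions
$(1+a\cdot F_ja)^{-1}$ are bounded by $1$. Since $\R_+^n$ is a set of uniqueness,
Montel's theorem shows that they converge locally uniformly. The limit is non-zero
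at $\one$, and so has no zeros by Hurwitz's theorem. Hence $a\cdot F_ja$ converges
locally uniformly, and it remains to polarize.

(iii) Formula \eqref{network} is of the form \eqref{bess}. So is \eqref{sigma}, if
$u$ is restricted to trigonometric polynomials of degree at most $j$. Since
trigonometric polynomials are dense in $H^1(\T^3)$, the functions so obtained
decrease to $\sigma$ on $\R_+^n$, and (ii) applies.
\end{proof}

\subsection{Integer representations}

Let us say that $F\in\cR_n^p$ has an \emph{integer representation} if
\begin{equation}\label{integer}
a\cdot F(z)a=\min_{u\in\R^m}\,\sum_{k=1}^n\sum_{v\in V}c_{k,v}z_k\,(a\cdot v'+u\cdot v'')^2,
\end{equation}
where $V$ is a finite set of vectors $v=(v',v'')\in\Z^p\times\Z^m$ containing the
standard basis, $c_{k,v}\ge0$, and $c_{k,v}>0$ whenever $v$ is a standard basis
vector.

\begin{lemma}\label{dense}
The functions with an integer representation are dense in $\cB_n^p$.
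\end{lemma}

\begin{proof}
Let $F$ be given by \eqref{bess}, and let $\delta>0$. Write each $A_k$ as a finite
sum of matrices $bb^T$, and replace the vectors $b$ by close rational vectors, so
that the new sum $A_k'$ satisfies $\|A_k'-A_k\|\le\delta$. The matrices
$A_k'+\delta I$ define a function $F_\delta$ with an integer representation, and
\[
A_k\le A_k'+\delta I\le A_k+2\delta I.
\]
If $z\in\R_+^n$ and $u$ is a minimizer in \eqref{bess}, it follows that
\[
0\le a\cdot(F_\delta(z)-F(z))a\le2\delta\,|z|_1\,(|a|^2+|u|^2).
\]
Now let $\delta\to0$ and use Lemma \ref{basic}, (ii).
\end{proof}

\section{Approximation by networks}

Both Theorem \ref{main} and Theorem \ref{main1} will be derived from a statement on
periodic networks, which we describe by means of their finite quotients.

\begin{defn}
A \emph{$\Z^p$-periodic network} is a finite graph in which every edge $e$ has a
type $k(e)\in\{1,\dots,n\}$, a weight $c_e>0$ and a shift $\lambda_e\in\Z^p$. Its
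\emph{effective tensor} is the function $G\in\cR_n^p$ defined by
\begin{equation}\label{periodic}
a\cdot G(z)a=\min_\psi\,\sum_ec_ez_{k(e)}\,(a\cdot\lambda_e+d\psi(e))^2,
\end{equation}
where $\psi$ runs over the real functions on the vertices.
\end{defn}

The corresponding infinite graph has vertices $(\mu,x)$, where $\mu\in\Z^p$ and $x$
is a vertex of the finite graph, and edges from $(\mu,e_-)$ to
$(\mu+\lambda_e,e_+)$. The sum in \eqref{periodic} is the energy per period of the
potential $a\cdot\mu+\psi(x)$.

The next proposition is the step at which transformers are eliminated.

\begin{prop}\label{slab}
The effective tensors of $\Z^p$-periodic networks are dense in $\cB_n^p$.
\end{prop}

\begin{proof}
By Lemma \ref{dense}, it suffices to approximate a function $F$ of the form
\eqref{integer}. Let $R=\max_{v\in V}|v''|_1$, and let $W>2R$ be an integer. We take
$Q=\{1,\dots,W\}^m$ as the vertex set. Whenever $c_{k,v}>0$ and $x,x+v''\in Q$, we
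draw an edge from $x$ to $x+v''$ with type $k$, weight $c_{k,v}W^{-m}$ and shift
$v'$. Let $G_W$ be the effective tensor of this network.

Fix $z\in\R_+^n$ and $a\in\R^p$. The constants below may depend on $z$, $a$ and the
representation \eqref{integer}, but not on $W$. Inserting $\psi(x)=u\cdot x$ in
\eqref{periodic} and minimizing over $u$, we obtain
\begin{equation}\label{upper}
a\cdot G_W(z)a\le a\cdot F(z)a.
\end{equation}

For the opposite estimate, let $\psi$ be a minimizer in \eqref{periodic}. Put
$D_i\psi(x)=\psi(x+\mathbf e_i)-\psi(x)$ if both points lie in $Q$, and
$D_i\psi(x)=0$ otherwise. Since the vectors $(0,\mathbf e_i)$ occur in
\eqref{integer} with positive coefficients, \eqref{upper} implies
\begin{equation}\label{coercive}
\sum_{x}|D_i\psi(x)|^2=O(W^m),\qquad 1\le i\le m.
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $Q^\circ=\{R+1,\dots,W-R\}^m$, and
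define $u\in\R^m$ by $u_i=\langle D_i\psi\rangle$. If $y\in\Z^m$ and $|y|_1\le R$,
then the symmetric difference of $Q^\circ$ and $Q^\circ+y$ has $O(W^{m-1})$ points.
So \eqref{coercive} and the Cauchy--Schwarz inequality give
\[
\langle D_i\psi(\cdot+y)\rangle=u_i+O(W^{-1/2}).
\]
Given $v\in V$, join $0$ to $v''$ by a shortest lattice path. Its translates by
points of $Q^\circ$ stay in $Q$. Summing the last relation along the path, we get
\[
\langle\psi(\cdot+v'')-\psi\rangle=u\cdot v''+O(W^{-1/2}).
\]

Now keep in \eqref{periodic} only the edges which start in $Q^\circ$, and apply
Jensen's inequality for each pair $(k,v)$. This yields
\[
a\cdot G_W(z)a\ge\frac{|Q^\circ|}{W^m}\sum_{k,v}c_{k,v}z_k
\big(a\cdot v'+u\cdot v''+O(W^{-1/2})\big)^2.
\]
The vector $u$ is the same in all terms. Hence, by the triangle inequality and
\eqref{integer},
\[
(a\cdot G_W(z)a)^{1/2}\ge\Big(1-\frac{2R}{W}\Big)^{m/2}(a\cdot F(z)a)^{1/2}-O(W^{-1/2}).
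\]
Together with \eqref{upper}, this shows that $G_W\to F$ on $\R_+^n$. Lemma
\ref{basic}, (ii) completes the proof.
\end{proof}

To obtain a two-terminal network, we cut a long piece out of a $\Z$-periodic one.

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{basic} and Proposition \ref{slab}, it is enough to approximate on
$\R_+^n$ the effective tensor $G$ of a $\Z$-periodic network. Let
$\Lambda=\max_e|\lambda_e|$, and let $L>\Lambda$ be an integer. In the infinite
graph, merge all vertices $(j,x)$ with $j\le0$ into a terminal $s$, and all those
with $j\ge L$ into a terminal $t$. Discard the loops at the terminals and multiply
all weights by $L$. We get a finite network with conductance function
\[
C_L(z)=\frac1L\,\min_u\,\sum_ec_ez_{k(e)}\sum_{j\in\Z}\big(u(j+\lambda_e,e_+)-u(j,e_-)\big)^2,
\]
where $u(j,x)=0$ for $j\le0$ and $u(j,x)=L$ for $j\ge L$.

Let $\psi$ be a minimizer in \eqref{periodic} for $a=1$, and take
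$u(j,x)=j+\psi(x)$ for $0<j<L$. The number of edges at the terminals and the
increments of $u$ along them are bounded independently of $L$. Therefore
$C_L(z)\le G(z)+O(1/L)$.

Conversely, given any admissible $u$, put
\[
h(j)=\min\{\max\{j,0\},L\},\qquad \psi(x)=\frac1L\sum_{j\in\Z}\big(u(j,x)-h(j)\big).
\]
Since $\sum_j(h(j+\lambda)-h(j))=L\lambda$ for $\lambda\in\Z$, we have
\[
\sum_{j\in\Z}\big(u(j+\lambda_e,e_+)-u(j,e_-)\big)=L\big(\lambda_e+d\psi(e)\big).
\]
At most $L+\Lambda$ terms on the left are non-zero. By the Cauchy--Schwarz
inequality, $C_L(z)\ge L(L+\Lambda)^{-1}G(z)$. Thus $C_L(z)\to G(z)$.
\end{proof}

\section{Approximation by composites}

\subsection{Thin wires}

The networks in Proposition \ref{slab} were laid out in $\Z^{p+m}$, but only their
combinatorial structure matters. For $p=3$ they can be built in ordinary space.

\begin{prop}\label{wires}
Let $G$ be the effective tensor of a $\Z^3$-periodic network. Then there are
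$n$-phase composites with conductivity functions $\sigma_\epsilon$ such that
$\epsilon^{-2}\sigma_\epsilon(z)\to G(z)$ as $\epsilon\to0$, for every $z\in\R_+^n$.
\end{prop}

\begin{proof}
Replace each edge $e$ by a path of three edges of type $k(e)$, with weights $3c_e$
and shifts $\lambda_e,0,0$, and delete isolated vertices. This does not change $G$.
So we may assume that there are no loops, multiple edges or isolated vertices.
We may also assume that there is at least one edge.

Choose points $P_x\in\R^3$ as in Lemma \ref{position} of Appendix A. Let $S_e$ be the
segment from $P_{e_-}$ to $P_{e_+}+\lambda_e$, and let $\ell_e$ be its length.
Denote by $\tau_e$ the Cartesian coordinate along $S_e$, equal to $0$ and $\ell_e$ at
the two ends, and by $T_e(\rho)$ the open $\rho$-neighbourhood of $S_e$. Define
$r_e>0$ by
\[
\pi r_e^2=c_e\ell_e,
\]
and let $r=\max_er_e$. By Lemma \ref{position} there is $K>0$ such that, for small
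$\epsilon$, two distinct tubes $T_e(2r\epsilon)+\mu$, $\mu\in\Z^3$, can meet only
within distance $K\epsilon$ of a common end of their axes. In particular, the
cylinder
\[
Z_e=T_e(r_e\epsilon)\cap\{K\epsilon<\tau_e<\ell_e-K\epsilon\}
\]
meets no other tube. The conducting part of our composite is the union of the sets
$T_e(r_e\epsilon)+\mu$. We fill $Z_e+\mu$ with phase $k(e)$, and the rest of this
union with phase $1$.

Fix $z\in\R_+^n$ and $a\in\R^3$, and let $\psi$ be a minimizer in \eqref{periodic}.
Put $U(P_x+\mu)=a\cdot\mu+\psi(x)$. Extend $U$ to each tube $T_e(2r\epsilon)+\mu$
as a continuous function of the axial coordinate $\tau$ which is constant for
$\tau\le K\epsilon$ and for $\tau\ge\ell_e-K\epsilon$, and affine in between. These
definitions agree on overlaps. The function $U(y)-a\cdot y$ is periodic and locally
Lipschitz in a neighbourhood of the closure of the conducting part. After
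multiplication by a periodic cut-off, it is admissible in \eqref{sigma}. Hence
\begin{equation}\label{wireupper}
\begin{split}
a\cdot\sigma_\epsilon(z)a&\le\sum_ez_{k(e)}\frac{\pi r_e^2\epsilon^2}{\ell_e-2K\epsilon}
(a\cdot\lambda_e+d\psi(e))^2\\
&=\epsilon^2(1+O(\epsilon))\,a\cdot G(z)a.
\end{split}
\end{equation}

For the lower bound, take a periodic Lipschitz function $u$ whose energy
$\mathcal E$ in \eqref{sigma} exceeds the infimum by at most $\epsilon^3$. Then
$\mathcal E=O(\epsilon^2)$. Put $U(y)=a\cdot y+u(y)$. Let now $\psi(x)$ be the mean
of $U$ over the ball with centre $P_x$ and radius $\epsilon\min_er_e$. Let $m_e^-$
and $m_e^+$ be the means of $U$ over the initial and the final piece of $Z_e$ of
length $\epsilon$.

The set $H=T_e(r_e\epsilon)\cap\{\tau_e<(K+1)\epsilon\}$ contains both the ball at
$P_{e_-}$ and the initial piece of $Z_e$. This configuration is a copy, scaled by
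$\epsilon$, of a fixed one, and $H$ is convex. By the Poincar\'e inequality,
\[
|m_e^--\psi(e_-)|\le O(\epsilon^{-1/2})\,\|\nabla U\|_{L^2(H)}=O(\epsilon^{1/2}).
\]
In the same way $|m_e^+-\psi(e_+)-a\cdot\lambda_e|=O(\epsilon^{1/2})$. Integrating
along the lines parallel to $S_e$ and using the Cauchy--Schwarz inequality, we also
have
\[
|m_e^+-m_e^-|^2\le\frac{\ell_e}{\pi r_e^2\epsilon^2}\int_{Z_e}|\nabla U|^2\,dy
=\frac1{c_e\epsilon^2}\int_{Z_e}|\nabla U|^2\,dy.
\]
The sets $Z_e+\mu$ are pairwise disjoint. Multiplying by $c_ez_{k(e)}$, summing
over $e$ and applying the triangle inequality, we arrive at
\begin{align*}
(a\cdot G(z)a)^{1/2}&\le\Big(\sum_ec_ez_{k(e)}(a\cdot\lambda_e+d\psi(e))^2\Big)^{1/2}\\
&\le\epsilon^{-1}\mathcal E^{1/2}+O(\epsilon^{1/2}).
\end{align*}
This and \eqref{wireupper} prove the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cB_n^3$ is a closed cone, (ii) implies (i) by Lemma \ref{basic}, (iii).
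The functions satisfying (ii) form a closed set. By Proposition \ref{wires} and
Lemma \ref{basic}, (ii), this set contains the effective tensors of all
$\Z^3$-periodic networks. By Proposition \ref{slab}, it contains $\cB_n^3$.
\end{proof}

\subsection{Finitely many measurements}

For the Bessmertny\u{\i} class, interpolation is governed by positive kernels,
compare \cite{KV}. Our theorems carry this description over to composites and
networks. Since all our functions satisfy $f(\overline z)=\overline{f(z)}$, there
is no loss in considering data which are symmetric under conjugation.

\begin{cor}\label{pick}
Let $z^1,\dots,z^M\in\C_+^n$ and $w_1,\dots,w_M\in\C$. Assume that
$z^{j'}=\overline{z^j}$ and $w_{j'}=\overline{w_j}$ for an involution $j\mapsto j'$
of $\{1,\dots,M\}$. Then the conditions below are equivalent.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is an $n$-phase network with
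$|C(z^j)-w_j|<\delta$ for all $j$.
\item[(ii)] For every $\delta>0$ there are an $n$-phase composite and $c>0$ with
$\|c\,\sigma(z^j)-w_jI\|<\delta$ for all $j$.
\item[(iii)] There are positive semidefinite Hermitian matrices $K_1,\dots,K_n$ of
order $M$ such that
\begin{equation}\label{kernels}
w_j=\sum_{k=1}^nz_k^j\,K_k(j,l),\qquad 1\le j,l\le M.
\end{equation}
\end{itemize}
\end{cor}

\begin{proof}
Let $f\in\cR_n^1$, and let $E^j$ be the vector in \eqref{field} for $z=z^j$ and
$a=1$. Then $K_k(j,l)=\overline{E^l}\cdot A_kE^j$ satisfies \eqref{kernels} with
$w_j=f(z^j)$. Taking real parts in \eqref{kernels} for $j=l$, we see that the
matrices $K_k$ stay bounded when the $w_j$ do. So (iii) is a closed condition on
$(w_j)$, and by Lemma \ref{basic}, (iii) it follows from either (i) or (ii).

Assume (iii). Replacing $K_k(j,l)$ by its average with $\overline{K_k(j',l')}$, we
may suppose that the two are equal. Then the Hermitian forms
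$\sum_{j,l}x_j\overline{y_l}K_k(j,l)$ are real on the real space
\[
H=\{x\in\C^M:\ x_{j'}=\overline{x_j}\ \text{for all }j\},
\]
whose complexification is $\C^M$. Choose coordinates in $H$ such that the first
one is $\sum_jx_j$, and let $A_k$ be the matrices of the forms in these coordinates.
They define a function $f\in\cR_n^1$. If $\xi^j$ is the coordinate vector of
$\mathbf e_j\in\C^M$, then its first entry is $1$, and \eqref{kernels} says that
$A(z^j)\xi^j=(w_j,0)$. With $E^j$ as above, the symmetry of $A(z^j)$ gives
\[
f(z^j)=\xi^j\cdot A(z^j)E^j=E^j\cdot A(z^j)\xi^j=w_j.
\]
Taking direct sums shows that $fI\in\cR_n^3$. Now (i) and (ii) follow from Theorems
\ref{main1} and \ref{main}.
\end{proof}

\section{Exact realization by networks}

In this section we prove Theorem \ref{main2}. Fix $\theta\in(0,1)$, write
$f=f_\theta$, and let $D$ be the denominator in \eqref{ftheta}. Put
\begin{equation}\label{L}
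L_1=\frac{\theta z_2+z_3}{D},\qquad L_2=\frac{(1-\theta)z_1+z_3}{D},\qquad L_3=L_1-L_2,
\end{equation}
and $J_k=z_kL_k$. Substitution shows that
\begin{equation}\label{relations}
\theta L_1+(1-\theta)L_2=1,\qquad J_1=\theta f-J_3,\qquad J_2=(1-\theta)f+J_3.
\end{equation}
These are the Lagrange conditions for the problem
\[
f(z)=\min\big\{z_1X^2+z_2Y^2+z_3(X-Y)^2:\ \theta X+(1-\theta)Y=1\big\},
\]
with the minimizer $(L_1,L_2)$. Consequently $f\in\cR_3^1$, and
\begin{equation}\label{derivative}
\partial f/\partial z_k=L_k^2,\qquad k=1,2,3.
\end{equation}

\subsection{Rational parameters}

\begin{prop}\label{rational}
If $\theta\in\Q$, then $f$ is the conductance function of a $3$-phase network.
\end{prop}

\begin{proof}
Let $\theta=a/N$ and $1-\theta=b/N$ with positive integers $a,b$. The vertices are
the integer points $(i,j)$ with $0\le i\le a$ and $0\le j\le b$. The terminals are
$s=(0,0)$ and $t=(a,b)$. Choose uniformly at random a path from $s$ to $t$ with
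horizontal steps $(1,0)$ and vertical steps $(0,1)$. Let $\pi(e)$ be the probability
that it uses the edge $e$, and $\pi(i,j)$ the probability that it visits $(i,j)$.
Horizontal edges get type $1$ and weight $N\pi(e)/\theta$. Vertical edges get type
$2$ and weight $N\pi(e)/(1-\theta)$.

For a vertex $(i,j)$ with $0<q:=i+j<N$, let $\omega(i,j)$ be the probability of
leaving it horizontally minus the probability of entering it horizontally. Then
\[
\omega(i,j)=\pi(i,j)\Big(\frac{a-i}{N-q}-\frac iq\Big).
\]
Every step of the path is horizontal with probability $\theta$, so $\omega$ sums
to zero on the line $i+j=q$. The bracket decreases with $i$. Therefore the partial
sums along this line,
\[
\gamma(i,j)=\sum_{i'\le i}\omega(i',q-i'),
\]
are non-negative, and the last one is zero. Whenever $\gamma(i,j)>0$, we draw an edge
of type $3$ from $(i,j)$ to $(i+1,j-1)$, with weight
$N\gamma(i,j)/(\theta(1-\theta))$.

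Consider the potential $u(i,j)=(iL_1+jL_2)/N$. By \eqref{relations}, $u(s)=0$ and
$u(t)=1$, and the currents $c_ez_{k(e)}du(e)$ on the edges of types $1,2,3$ are,
respectively,
\[
\pi(e)\Big(f-\frac{J_3}{\theta}\Big),\qquad
\pi(e)\Big(f+\frac{J_3}{1-\theta}\Big),\qquad
\frac{\gamma(i,j)\,J_3}{\theta(1-\theta)}.
\]
At a non-terminal vertex $(i,j)$ the horizontal and vertical edges together have
net outflow $-\omega(i,j)J_3/(\theta(1-\theta))$. By the definition of $\gamma$, the
edges of type $3$ have the opposite net outflow. So $u$ satisfies Kirchhoff's law
and is a minimizer in \eqref{network}. Its energy equals the outflow at $s$, that is,
\[
\theta\Big(f-\frac{J_3}{\theta}\Big)+(1-\theta)\Big(f+\frac{J_3}{1-\theta}\Big)=f.\qedhere
\]
\end{proof}

For $a=b=1$ this network is the Wheatstone bridge.

\subsection{Irrational parameters}

In the network just constructed, the voltage on an edge of type $k$ is a constant
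multiple of $L_k$. This turns out to be unavoidable.

\begin{lemma}\label{rigid}
Suppose that a connected $3$-phase network has conductance function $f$, and let
$u_z$, $z\in\R_+^3$, be the minimizer in \eqref{network}. Then there are real
numbers $b_e$, independent of $z$, such that $du_z(e)=b_eL_{k(e)}(z)$ for all $e$.
\end{lemma}

\begin{proof}
Put $g_e(z)=D(z)\,du_z(e)$. Differentiating \eqref{network} and comparing with
\eqref{derivative}, we find that
\begin{equation}\label{squares}
\sum_{k(e)=k}c_e\,g_e(z)^2=(D(z)L_k(z))^2,\qquad k=1,2,3.
\end{equation}
By \eqref{L}, $DL_k$ is a linear form.

Fix positive values of two of the variables, and call the third one $\lambda$. The
values of $u_z$ at the non-terminal vertices solve a linear system with matrix
$M_0+\lambda M_1$, where $M_0,M_1\ge0$ and $M_0+M_1$ is positive definite. The
determinant of such a pencil has only real zeros. So $g_e$ is a real rational
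function of $\lambda$ with only real poles. The identity \eqref{squares} persists
for all real $\lambda$ other than the poles, and bounds $|g_e|$ by a multiple of
$1+|\lambda|$. Hence $g_e$ has no poles and is affine in $\lambda$.

Thus $g_e$ is affine in each variable separately, and so is a polynomial. It is
homogeneous of degree one, and so is a linear form. Now \eqref{squares} holds on
all of $\R^3$. It shows that $g_e$ vanishes on the kernel of $DL_{k(e)}$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In view of Proposition \ref{rational}, it remains to prove that $\theta$ is
rational if $f$ is the conductance function of a network. Since $f>0$, the
terminals lie in one component, and we discard the other components.

Suppose first that edges with conductances $c/z_k$ and $c$ are present. Let
$\mathcal E_1$, $\mathcal E_{-1}$ and $\mathcal E_0$ be the energies of the
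minimizer on the edges with conductances of the form $cz_k$, $c/z_k$ and $c$. By
Euler's identity,
\[
\mathcal E_1+\mathcal E_{-1}+\mathcal E_0=f=\sum_kz_k\frac{\partial f}{\partial z_k}
=\mathcal E_1-\mathcal E_{-1}.
\]
So $\mathcal E_{-1}=\mathcal E_0=0$ for all $z\in\R_+^3$. The additional edges carry
no current and may be deleted. Passing again to the component of the terminals, we
are in the setting of Lemma \ref{rigid}.

Summing $du_z$ along a path from $s$, we can write
\[
u_z(x)=\alpha(x)L_1(z)+\beta(x)L_2(z)
\]
with real functions $\alpha,\beta$ on the vertices. The functions $L_1,L_2$ are
linearly independent. Hence, by \eqref{relations} and Lemma \ref{rigid},
\[
\alpha(s)=\beta(s)=0,\qquad\alpha(t)=\theta,\qquad\beta(t)=1-\theta,
\]
and on the edges of types $1$, $2$ and $3$ we have, respectively,
\begin{equation}\label{types}
d\beta=0,\qquad d\alpha=0,\qquad d(\alpha+\beta)=0.
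\end{equation}

Next we consider the currents $I_e=c_eb_eJ_{k(e)}$. By \eqref{relations},
$I_e=p_ef+q_eJ_3$ with constants $p_e,q_e$, which on the edges of types $1$, $2$
and $3$ satisfy, respectively,
\begin{equation}\label{pq}
q_e=-\frac{p_e}{\theta},\qquad q_e=\frac{p_e}{1-\theta},\qquad p_e=0.
\end{equation}
Kirchhoff's law says that $\sum_eI_e\,d\varphi(e)=(\varphi(t)-\varphi(s))f$ for
every real function $\varphi$ on the vertices. As $f$ and $J_3$ are linearly
independent, it follows that
\begin{equation}\label{kirchhoff}
\sum_ep_e\,d\varphi(e)=\varphi(t)-\varphi(s),\qquad\sum_eq_e\,d\varphi(e)=0.
\end{equation}

Assume that $\theta\notin\Q$. Then there is a $\Q$-linear map $\chi:\R\to\R$ with
$\chi(\theta)=1$ and $\chi(1-\theta)=0$. Since $\chi$ is additive, the functions
$\tilde\alpha=\chi\circ\alpha$ and $\tilde\beta=\chi\circ\beta$ also satisfy
\eqref{types}. The first identity in \eqref{kirchhoff}, together with \eqref{pq},
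gives
\[
\sum_{k(e)=1}p_e\,d\tilde\alpha(e)=1,\qquad\sum_{k(e)=2}p_e\,d\tilde\beta(e)=0.
\]
Then the second identity, for $\varphi=\tilde\alpha+\tilde\beta$, reads
\[
0=-\frac1\theta\sum_{k(e)=1}p_e\,d\tilde\alpha(e)
+\frac1{1-\theta}\sum_{k(e)=2}p_e\,d\tilde\beta(e)=-\frac1\theta,
\]
which is impossible.
\end{proof}

\section{A remark on composites without void}\label{novoid}

It is well known that, at bounded contrast, a phase of vanishing volume fraction
has no influence on the effective conductivity. This is a consequence of the higher
integrability of gradients \cite{Meyers}. We include the short argument, in order to
show that the void is essential in Theorem \ref{main}.

\begin{prop}
The function $f_{1/2}I\in\cR_3^3$ is not a locally uniform limit of functions
$c_j\sigma_j$, where $c_j>0$ and $\sigma_j$ are conductivity functions of $3$-phase
composites without void.
\end{prop}

\begin{proof}
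Consider a composite without void. For $z\in\R_+^3$ let $\zeta$ be the function
equal to $z_k$ on $\Omega_k$, and let $E=\mathbf e_1+\nabla u$, where
$u\in H^1(\T^3)$ minimizes \eqref{sigma} for $a=\mathbf e_1$. Then
\begin{equation}\label{fraction}
\frac{\partial\sigma_{11}}{\partial z_3}(z)=\int_{\Omega_3}|E|^2\,dy,
\qquad E=\mathbf e_1+\Gamma((1-\zeta)E),
\end{equation}
where $\Gamma$ is the orthogonal projection onto gradients. The operator $\Gamma$ is
bounded on $L^4$. By the Neumann series, $\|E\|_{L^4}\le2$ for all $z$ in a
neighbourhood $\mathcal U$ of $\one$ in $\R_+^3$ which does not depend on the
composite. So the derivative in \eqref{fraction} is at most $4|\Omega_3|^{1/2}$ in
$\mathcal U$. At $z=\one$ it equals $|\Omega_3|$.

Suppose that $c_j\sigma_j\to f_{1/2}I$. Since $\sigma_j(\one)=I$, we have $c_j\to2$.
By \eqref{L} and \eqref{derivative},
\[
\frac{\partial f_{1/2}}{\partial z_3}=\frac{(z_1-z_2)^2}{4D^2}.
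\]
This vanishes at $\one$, so the volume of the third phase tends to zero. But then
$\partial f_{1/2}/\partial z_3=0$ throughout $\mathcal U$, a contradiction.
\end{proof}

\section{Appendix A}

Here we prove the general position statement used in Proposition \ref{wires}.

\begin{lemma}\label{position}
Consider a $\Z^3$-periodic network without loops and multiple edges. One can assign
points $P_x\in\R^3$ to its vertices so that the points $P_x+\mu$, $\mu\in\Z^3$, are
pairwise distinct, and the segments
\[
S_e+\mu,\qquad S_e=[P_{e_-},P_{e_+}+\lambda_e],\quad\mu\in\Z^3,
\]
have the following property. There are $\kappa,\rho_0>0$ such that, for
$0<\rho<\rho_0$, the $\rho$-neighbourhoods of two segments with different labels
$(e,\mu)$ meet only if the segments have a common end, and then only within distance
$\kappa\rho$ of that end.
\end{lemma}

\begin{proof}
We first show that for almost every choice of $(P_x)$ any two of the segments are
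either disjoint, or have a common end and are not collinear. There are countably
many pairs, so we may treat them one at a time. Clearly the points $P_x+\mu$ are
distinct for almost every choice.

Two translates of the same $S_e$ are disjoint unless $S_e$ is parallel to a non-zero
integer vector. Since $e_-\ne e_+$, this happens only on a null set. Two different
edges have at most one common vertex. If they have none, the four ends of the segments
vary independently and are almost never coplanar. If they have a common vertex $x$,
then two of the ends are $P_x+\mu$ and $P_x+\mu'$, while the other two vary
independently of $P_x$ and of each other. For $\mu\ne\mu'$ the four ends are again
almost never coplanar. For $\mu=\mu'$ the segments have a common end and are almost
never collinear.

Fix a good choice. Up to translation, only finitely many pairs of segments are
within distance $1$ of each other. Hence the distances between disjoint segments
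are bounded below by some $2\rho_0>0$. Likewise, the sines of the angles between
segments with a common end are bounded below by some $\eta>0$.

Let $y$ be within distance $\rho<\rho_0$ of points $y_1,y_2$ on two different
segments. Then these segments have a common end $P$, and
\[
\eta\,|y_1-P|\le|y_1-y_2|<2\rho.
\]
Thus $|y-P|<(1+2/\eta)\rho$, and we may take $\kappa=1+2/\eta$.
\end{proof}

\end{document}
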